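\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{\mathrm{Sine}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Local equilibrium without Weyl symmetry]{Local equilibrium for Bessel--Dunkl particle systems without Weyl symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the microscopic limit of mean-field Bessel--Dunkl diffusions of type $A$ in which the multiplicity varies from root to root and each particle has its own temperature. Such systems are not exchangeable and, in general, not reversible. The multiplicities may be periodic or random, the temperatures form an arbitrary bounded sequence, and collisions are allowed.

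We prove that, for general initial data and at every positive time, the gaps around a tagged bulk particle converge in law. Given the multiplicities and temperatures, the limit depends on the remaining coefficients and on the initial data through two numbers only: a local noise level and a local electric field. For equal temperatures we compute its conditional laws and deduce that it determines every multiplicity. The limits thus form an infinite-dimensional family of universality classes, in which $\Sine_\beta$ corresponds exactly to Weyl-invariant multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

We consider $N$ particles on the real line, labelled in increasing order by an interval $\Lambda_N\subset\Z$ containing $0$. Their positions solve
\begin{equation}\label{eq:main}
dX_i=\frac{s_i}{\sqrt N}\,\sigma(t,X_i)\,dB_i+\bigl(b(t,X_i)+a_i\hat b(t,X_i)\bigr)dt
+\frac1N\sum_{j\ne i}\kappa_{ij}\,\frac{k(X_i,X_j)}{X_i-X_j}\,dt,
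\end{equation}
where the $B_i$ are independent Brownian motions. In the terminology of Ma{\l}ecki \cite{M}, this is a generalized Bessel--Dunkl diffusion of type $A_{N-1}$ in mean-field scaling. The root $e_j-e_i$ carries the multiplicity $\kappa_{ij}=\kappa_{ji}$, the $i$-th particle has noise level $s_i$, and $1+a_i$ is the average of the $i$-th row of $\kappa$. We call $(\kappa,s)$ the \emph{environment}. In the homogeneous environment $\kappa\equiv s\equiv1$ the coefficients are invariant under the Weyl group. If, moreover, $\sigma$ and $k$ are constant and $b=0$, we obtain Dyson's Brownian motion \cite{Dy}.

Root-dependent multiplicities and rank-dependent variances belong to the finite-$N$ theory of these diffusions \cite{GM,M}. The large-$N$ theorem of \cite{M}, however, concerns only the homogeneous environment and the macroscopic scale. This paper is about the scale $1/N$ of the gaps. Dyson predicted that on this scale the particles reach an equilibrium which has forgotten the initial condition and the external forces. We ask whether such an equilibrium exists without Weyl symmetry, and what it is.

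We obtain three answers. First, it exists: each admissible environment has a family of laws $\Pi_{\theta,F}$ which describes the gaps of \eqref{eq:main} at every bulk point and every positive time. Neither reversibility nor a lower bound on the ratio of repulsion to noise is needed. Second, these laws are new. For $s\equiv1$ the law $\Pi_{\theta,F}$ determines the whole array $\kappa$, and it is the Palm measure of a $\Sine_\beta$ process only if $\kappa\equiv1$. Third, the temperature is not the only local parameter. When the row averages of $\kappa$ are not constant, the gas is polarized by the local field $F$. For example, a Gaussian log-gas with two alternating charges has the semicircle law as its global limit, but a different local limit at each point of the spectrum.

We now recall earlier work. The process $\Sine_\beta$ was constructed by Valk\'o and Vir\'ag \cite{VV}. Erd\H os and Yau \cite{EY} proved universality of individual gaps of $\beta$-ensembles for $\beta\ge1$. Local relaxation of Dyson's Brownian motion from general initial data was obtained, among others, by Erd\H os and Schnelli \cite{ES} and by Landon, Sosoe and Yau \cite{LSY}. G\"otze and Venker \cite{GV} treated smooth perturbations of the pair potential. The DLR equations of $\Sine_\beta$ are due to \cite{DHLM}, and their uniqueness is studied in \cite{As}. Bourgade and Huang \cite{BH} recently characterized $\Sine_\beta$, for rational $\beta$, by its loop equations. All these results concern exchangeable particles and have $\Sine_\beta$ as their limit. Some mixed-charge ensembles, with a random order of the species, are exactly solvable \cite{RSX}. We know of no earlier local limit theorem for \eqref{eq:main} in an inhomogeneous environment. There is then no solvable model to compare with, so the limit has to be constructed.

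Our proof has two parts. The local law follows the Stieltjes transform along characteristics, as in \cite{Bi,HL}. The equation for this transform no longer closes. The ordering of the particles, however, turns cancellations of $\kappa$ over intervals of labels into errors no larger than the It\^o correction, up to a factor $N^\eps$. We then drive two systems by the same noise, as in \cite{FS,BEYY}, and show that a weighted variance of their difference decays polynomially. The weight is a Poisson kernel transported along a characteristic, an idea taken from Bourgade \cite{Bo}. The identity \eqref{eq:pair} gives a sign to the singular part of this evolution, so no level repulsion estimate is needed.

The results concern a fixed time and a fixed label. We do not treat spectral edges, types $B$ and $D$, or kernels vanishing on the diagonal. For non-constant $s$ we construct the limit but have no formula for it.

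Section~\ref{sec:results} states the assumptions and results, and Section~\ref{sec:prelim} contains preliminaries. Sections~\ref{sec:local} and~\ref{sec:relax} prove the local law and the relaxation estimate. The main theorems are proved in Section~\ref{sec:limit}. Section~\ref{sec:mf}, which is independent of Sections~\ref{sec:local}--\ref{sec:limit}, deals with existence and the macroscopic limit. Examples are collected in Section~\ref{sec:ex}.

\section{Assumptions and Results}\label{sec:results}

\subsection{The environment}
The environment is deterministic, indexed by $\Z$, and independent of $N$. We impose two conditions on it.

\begin{itemize}
\item[(E1)] There is $\lambda\ge1$ such that $\lambda^{-1}\le\kappa_{ij}=\kappa_{ji}\le\lambda$ and $0\le s_i\le\lambda$.
\item[(E2)] We have $\kappa_{ij}=1+a_i+a_j+\xi_{ij}$, where $a$ is bounded. For every $\eps>0$ there is $C_\eps$ such that, for all $n\ge1$ and all integer intervals $I,J\subset[-n,n]$,
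\[
\Bigl|\sum_{i\in I}a_i\Bigr|\le C_\eps n^\eps,\qquad
\Bigl|\sum_{i\in I,\,j\in J}\xi_{ij}\Bigr|\le C_\eps n^\eps\,(|I||J|)^{1/2}.
\]
\end{itemize}

Assumption (E2) is not a smallness condition. It holds for every array of mean one which is periodic in each index, and almost surely for independent multiplicities of mean one; see Section~\ref{sec:ex}. No averaging is required of $s$. In particular, the variance compatibility condition of \cite{M} is not imposed.

\subsection{Coefficients and the macroscopic limit}
Put $\mu^N_t=N^{-1}\sum_i\delta_{X_i(t)}$, and write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$.

\begin{itemize}
\item[(C1)] The functions $\sigma,b,\hat b$ are Lipschitz on $[0,\infty)\times\R$, and $\sigma$ is bounded and non-negative.
\item[(C2)] The kernel $k\in C_b^3(\R^2)$ is symmetric, $\inf_xk(x,x)>0$, and $x\frac{d}{dx}k(x,x)$ is bounded.
\item[(C3)] The measures $\mu_0^N$ converge weakly in probability to a deterministic $\mu_0$, and $\sup_N\E\langle\mu_0^N,x^2\rangle<\infty$.
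\end{itemize}

The initial measure may have atoms, and nothing is assumed about the initial gaps. A solution of \eqref{eq:main} is an ordered continuous semimartingale for which every $1/|X_i-X_j|$ is locally integrable in time. The next proposition says that the environment is invisible on the macroscopic scale.

\begin{proposition}[Existence and mean-field limit]\label{prop:mf}
Assume (E1), (E2) and (C1)--(C3). Then \eqref{eq:main} has a unique strong solution. Moreover, $\mu^N_t\to\mu_t$ weakly in probability, locally uniformly in $t$. Here $\mu$ is the unique continuous curve with locally bounded first moment such that, for all $f\in C_b^2(\R)$,
\begin{equation}\label{eq:mf}
\langle\mu_t,f\rangle=\langle\mu_0,f\rangle+\int_0^t\Bigl(\langle\mu_u,bf'\rangle+\frac12\iint f'[x,y]\,k(x,y)\,\mu_u(dx)\mu_u(dy)\Bigr)du .
\end{equation}
\end{proposition}

Equation \eqref{eq:mf} is the one found in \cite{M} for the homogeneous environment. Uniqueness of Lipschitz viscosity solutions of related equations is proved in \cite{BLL}.

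\subsection{Local equilibrium}
We call $x_*$ a \emph{bulk point} of $\mu_t$ if $\limsup_{r\downarrow0}r^{-1}\mu_t([x_*-r,x_*+r])>0$. Thus $\mu_t$-almost every point is a bulk point. Let $\mathcal X$ be the space of non-decreasing sequences $(x_i)_{i\in\Z}$ with $x_0=0$, equipped with the product topology.

\begin{theorem}[Local equilibrium]\label{thm:main}
Assume (E1) and (E2). There are probability measures $\Pi_{\theta,F}$ on $\mathcal X$, for $\theta\ge0$ and $F\in\R$, which are weakly continuous in $(\theta,F)$, depend only on the environment, and have the following property.

Assume (C1)--(C3), let $t_*>0$, and let $x_*$ be a bulk point of $\mu_{t_*}$. Then $\mu_{t_*}$ has a positive H\"older continuous density $\rho$ near $x_*$. If $N^{-1}|\Lambda_N\cap(-\infty,0)|\to\mu_{t_*}((-\infty,x_*])$, then
\[
\Bigl(N\rho(x_*)\bigl(X_i(t_*)-X_0(t_*)\bigr)\Bigr)_{i}\ \Longrightarrow\ \Pi_{\theta,F}
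\]
in the sense of finite-dimensional distributions, where
\begin{equation}\label{eq:param}
\theta=\frac{\sigma(t_*,x_*)}{\sqrt{k(x_*,x_*)}},\qquad
F=\frac1{k(x_*,x_*)\rho(x_*)}\Bigl(\hat b(t_*,x_*)+\mathrm{p.v.}\!\int\frac{k(x_*,y)}{x_*-y}\,\mu_{t_*}(dy)\Bigr).
\end{equation}
\end{theorem}

It follows that $\mu_{t_*}$ has no atoms, so the theorem applies to almost every limiting quantile of the tagged particle. If $a\equiv0$, then $\Pi_{\theta,F}$ does not depend on $F$.

\subsection{The limiting laws}
For equal temperatures the limit is a Gibbs state. We normalize $\Sine_\beta$ to have intensity one.

\begin{theorem}[Identification of the limit]\label{thm:gibbs}
Assume (E1), (E2) and $s\equiv1$. Let $\theta>0$, $\beta=2/\theta^2$ and $\Pi=\Pi_{\theta,F}$.
\begin{itemize}
\item[(i)] $\Pi$-almost surely the sequence $x$ is strictly increasing and $x_j=j+O(|j|^{1/10})$. For $l\ne0$, the conditional law of $x_l$ given the other coordinates has a density on $(x_{l-1},x_{l+1})$ with logarithmic derivative
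\begin{equation}\label{eq:dlr}
\beta\Bigl(a_lF+\lim_{n\to\infty}\sum_{0<|j-l|\le n}\frac{\kappa_{lj}}{x-x_j}\Bigr).
\end{equation}
\item[(ii)] The law $\Pi$ determines $\beta$, all $\kappa_{ij}$ with $i\ne j$, and all products $a_lF$ with $l\ne0$.
\item[(iii)] $\Pi$ is the Palm measure of $\Sine_{\beta'}$ if and only if $\beta'=\beta$ and $\kappa_{ij}=1$ for all $i\ne j$.
\end{itemize}
\end{theorem}

\section{Preliminaries and notations}\label{sec:prelim}

We write $U\lesssim V$ if $|U|\le CV$ with $C$ independent of $N$ and of the scale $K$ introduced below.

\subsection{Cancellations along ordered particles}
Put $r_{ij}=a_j+\xi_{ij}$, so that $\kappa_{ij}=1+a_i+r_{ij}$. Call a sequence \emph{regular} if its real and imaginary parts have a bounded number of intervals of monotonicity. A rational function of bounded degree, evaluated at ordered particles, gives a regular sequence.

\begin{lemma}\label{lem:cancel}
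For regular sequences $g,h$ on $[-n,n]$, every $|i|\le n$ and every $\eps>0$,
\[
\sum_j a_jg_j\lesssim n^\eps\|g\|_\infty,\qquad
\sum_{j,l}\xi_{jl}g_jh_l\lesssim n^\eps\|g\|_2\|h\|_2,\qquad
\sum_jr_{ij}h_j\lesssim n^\eps\|h\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $g$ and $h$ are non-negative and monotone on their supports, which are intervals. Write $g=\int_0^\infty\mathbf 1_{\{g>u\}}du$. The level sets are intervals. If $g^*$ is the decreasing rearrangement, then
\[
\int_0^\infty|\{g>u\}|^{1/2}du\le\sum_{p\ge1} g^*_p\,p^{-1/2}\lesssim(\log 3n)^{1/2}\|g\|_2 .
\]
The first two bounds now follow from (E2), and the third follows from them.
\end{proof}

\subsection{Normal form}
Let $\Phi(x)=\int_{x_*}^xk(u,u)^{-1/2}du$. For $y=\Phi(x)$ and $y'=\Phi(x')$ we have
\begin{equation}\label{eq:g}
\Phi'(x)\frac{k(x,x')}{x-x'}=\frac1{y-y'}+g(y,y'),
\end{equation}
where
\[
g(y,y')=\Phi'(x)\frac{k(x,x')-k(x,x)}{x-x'}+\frac{\Phi(x)-\Phi(x')-\Phi'(x)(x-x')}{\Phi'(x)(x-x')(\Phi(x)-\Phi(x'))}.
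\]
By (C2) and Taylor's formula, $g$ is bounded and Lipschitz. By \eqref{eq:g}, $g(y,y')\lesssim1/|y'|$ for $|y|\le2$.

Put $Y_i=\Phi(X_i)$, let $\nu^N_t$ be their empirical measure, and let $\bar g(t,y)=\langle\nu^N_t,g(y,\cdot)\rangle$. It\^o's formula gives
\begin{equation}\label{eq:normal}
dY_i=\frac{s_i}{\sqrt N}\vartheta(t,Y_i)\,dB_i+\Bigl(\frac1N\sum_{j\ne i}\frac{\kappa_{ij}}{Y_i-Y_j}+v(t,Y_i)+a_i\hat v(t,Y_i)+e_i\Bigr)dt .
\end{equation}
Here $\vartheta=\Phi'\sigma$, $v=\Phi'b+\bar g$ and $\hat v=\Phi'\hat b+\bar g$ are Lipschitz in $y$, and
\[
e_i=N^{-1}\sum_jr_{ij}\,g(Y_i,Y_j)+O(N^{-1}).
\]
Set $\ell=N^{-1/5}$. We claim that
\begin{equation}\label{eq:e}
e_i\lesssim1,\qquad\text{and}\qquad e_i\lesssim\ell\quad\text{if }|Y_i|\le2 .
\end{equation}
Indeed, for $|y|\le2$ the function $g(y,\cdot)$ is within $O(\ell)$ of a step function with $O(\ell^{-2})$ steps. Each step corresponds to an interval $J$ of labels, and $\sum|J|^{1/2}\lesssim\ell^{-1}N^{1/2}$. Hence $e_i\lesssim\ell+N^{\eps-1/2}\ell^{-1}$.

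In the equation for $\langle\nu^N_t,f\rangle$, the singular drift symmetrizes to
\begin{equation}\label{eq:sym}
\frac1{2N^2}\sum_{i\ne j}\kappa_{ij}\,f'[Y_i,Y_j].
\end{equation}

\subsection{Microscopic systems}
Let $\cc\in(0,1/200]$ be a constant depending only on $\lambda$, to be chosen in Section~\ref{sec:relax}. For large real $K$ put $T=K^{1/20}$ and $A=K^{\cc/10}$.

\begin{definition}\label{def:K}
A \emph{$(K,\theta,F)$-system} consists of ordered continuous adapted processes $(x_i(t))_{|i|\le2K}$ on $[0,T]$, independent Brownian motions $B_i$, and a stopping time $\zeta\le T$ with $\pr(\zeta<T)\le1/K$. Before time $\zeta$ we require, for $|i|\le K$,
\begin{equation}\label{eq:K}
dx_i=\sigma_i\,dB_i+\Bigl(\sum_{0<|j-i|\le K}\frac{\kappa_{ij}}{x_i-x_j}+a_iF+W+\epsilon_i\Bigr)dt ,
\end{equation}
where all terms are adapted and integrable in time, $W$ does not depend on $i$, and
\[
|\sigma_i-\theta s_i|\le K^{-1/3},\qquad|\epsilon_i|\le K^{-1/3},\qquad\max_{|j|\le2K}|x_j-x_0-j|\le A .
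\]
Its \emph{terminal configuration} is $(x_i(T)-x_0(T))_i$.
\end{definition}

Any two such systems can be realized on one filtered space with the same Brownian motions, by making them conditionally independent given $B$. This is the coupling of Yamada and Watanabe \cite[Section 5.3.D]{KS}.

\section{The local law}\label{sec:local}

In this section we show that, near a bulk point, \eqref{eq:main} is a $(K,\theta,F)$-system. Put $\gamma=1/200$ and $t_1=t_*-N^{\gamma-1}$. Fix a small $\eps>0$ and put $\delta=N^{4\eps-1}$ and $\eta_*=N^{5\eps-1}$.

\subsection{The Stieltjes transform}
For $\eta=\Im z>0$ let $\varphi_z(y)=(y-z)^{-1}$ and $m(t,z)=\langle\nu_t^N,\varphi_z\rangle$. Recall that $|m|^2$ and $|\partial_zm|$ are at most $\Im m/\eta$, and that $\eta\Im m$ increases with $\eta$.

\begin{lemma}\label{lem:burgers}
For $|\Re z|\le1$, $N^{-1}\le\eta\le1$ and $t\le t_*$ we have
\begin{equation}\label{eq:burgers}
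dm=\bigl[(m-v(t,\Re z))\,\partial_zm+\mathcal E\bigr]dt+dM,\qquad
\mathcal E\lesssim\Bigl(1+\frac{\Im m}{\eta}\Bigr)^{9/10}+\frac{N^\eps(1+|m|)}{N\eta^2},
\end{equation}
where $M$ is a martingale, holomorphic in $z$, with $d\langle M\rangle/dt\lesssim N^{-2}\eta^{-3}\Im m$.
\end{lemma}

\begin{proof}
Write $\varphi_i=\varphi_z(Y_i)$, so that $\sum|\varphi_i|^2=N\Im m/\eta$ and $|\varphi_i|\le1/\eta$. This gives the bound on the bracket. For $f=\varphi_z$, the sum \eqref{eq:sym} equals $N^{-2}\sum_{i\ne j}\kappa_{ij}\varphi_i^2\varphi_j$. Summing over all $i,j$ with $\kappa$ replaced by $1$ gives $m\,\partial_zm$. By Lemma~\ref{lem:cancel}, the contributions of $a_i$, $a_j$ and $\xi_{ij}$ are each $O(N^{\eps-1}\eta^{-2}|m|)$. So are the diagonal and the It\^o correction.

The remaining drift is $-N^{-1}\sum\varphi_i^2\,(v+a_i\hat v+e_i)$. Evaluating $v$ and $\hat v$ at $\Re z$ costs $O(N^{-1}\sum|\varphi_i|)$. After this, $v$ gives $-v(t,\Re z)\partial_zm$, and $a_i\hat v$ gives $O(N^{\eps-1}\eta^{-2})$. By \eqref{eq:e}, $e_i\varphi_i^2\lesssim1+|\varphi_i|^{9/5}$. Jensen's inequality completes the proof.
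\end{proof}

We next fix an event $\Omega_N$, of probability at least $1-N^{-2}$, on which two estimates hold. The first is that, for $p=0,1$, $s\le t\le t_*$ and all $z$ as in Lemma~\ref{lem:burgers},
\begin{equation}\label{eq:mart}
\bigl|\partial_z^p(M(t,z)-M(s,z))\bigr|\le N^{\eps-1}\eta^{-3/2-p}\Bigl(\int_s^t\Im m(u,z)\,du\Bigr)^{1/2}+N^{-5}.
\end{equation}
For $p=0$ and $z$ in a polynomially fine grid, this follows from the Dambis--Dubins--Schwarz theorem and the modulus of continuity of Brownian motion. Both $m$ and its drift are Lipschitz in $z$ with a constant polynomial in $N$, hence so is $M$, and the estimate extends to all $z$. Doing this on a slightly larger domain, we obtain the case $p=1$ from Cauchy's formula and Harnack's inequality.

For the second estimate, let $\Xi$ be smooth and non-increasing, with $\Xi=1$ on $(-\infty,0]$ and $\Xi=0$ on $[1,\infty)$. For $p\in\ell\Z$ with $|p|\le2/\ell$, put $\Xi_p(y)=\Xi((y-p)/\ell)$. By \eqref{eq:sym}, $\langle\nu^N_t,\Xi_p\rangle$ has drift $O(\ell^{-2})$ and bracket density $O(N^{-2}\ell^{-2})$. We may therefore require
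\begin{equation}\label{eq:steps}
\langle\nu^N_t-\nu^N_{t_1},\Xi_p\rangle\lesssim N^{\gamma-3/5},\qquad t_1\le t\le t_* .
\end{equation}
Approximating $g(y,\cdot)$ within $O(\ell)$ by $O(\ell^{-2})$ differences of these functions, we get
\begin{equation}\label{eq:vhat}
\hat v(t,y)-\hat v(t_1,y)\lesssim N^{-1/6},\qquad t_1\le t\le t_*,\quad|y|\le2 .
\end{equation}

\subsection{Characteristics}
Let $\mathcal D(r,h)=\{(t,z):t_*-r\le t\le t_*,\ |\Re z|\le r,\ h\le\Im z\le1\}$.

\begin{proposition}\label{prop:char}
There is $r_*>0$ such that, on $\Omega_N$ and for large $N$, we have $\Im m\lesssim1$ on $\mathcal D(r_*,\eta_*)$. Moreover, let $c>0$ and let $(t,z),(t',z')\in\mathcal D(r_*,\eta_*)$ be points at which $\Im m\ge c$. Then, with a constant depending on $c$,
\begin{equation}\label{eq:holder}
m(t,z)-m(t',z')\lesssim d^{1/20}+\frac\delta\eta+\frac\delta{\eta'},\qquad d=|t-t'|+|z-z'|+\eta+\eta'.
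\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: one characteristic.} Suppose that $|m|\le N^{2\eps}$ on $\mathcal D(r,h)$, where $h\ge\eta_*$ and $r\le\min(1,t_*)$. Take $(t,z)\in\mathcal D(r/2,h)$ with $\eta\le1/2$, put $w=m(t,z)$, and assume $\Im w\ge c$. Solve backwards in time
\[
\dot z_u=-m(u,z_u)+v(u,\Re z_u),\qquad z_t=z .
\]
Consider an interval $[s,t]$ on which the curve stays in $\mathcal D(r,h)$ and $|m(u,z_u)-w|\le\Im w/2$. There $\eta_u=\Im z_u\ge\eta+(t-u)\Im w/2$, and therefore
\begin{equation}\label{eq:ratio}
\Im m(u,z_u)/\eta_u\le3/(t-u).
\end{equation}
Put $\widetilde M(u,\cdot)=M(u,\cdot)-M(t,\cdot)$. By \eqref{eq:burgers}, the function $(m-\widetilde M)(u,z_u)$ is absolutely continuous with derivative $\mathcal E-\dot z_u\,\partial_z\widetilde M$. This is a pathwise statement, so the curve need not be adapted. Since $t-u\lesssim\eta_u$, estimate \eqref{eq:mart} gives $\partial_z^p\widetilde M(u,z_u)\lesssim N^{2\eps-1}\eta_u^{-1-p}$. Also $\dot z_u\lesssim N^{2\eps}$ and $\int\eta_u^{-2}du\lesssim1/\eta$. Integrating, and using \eqref{eq:ratio} for the first part of $\mathcal E$, we obtain
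\begin{equation}\label{eq:transport}
m(s,z_s)-w\lesssim(t-s)^{1/10}+\delta/\eta .
\end{equation}
Furthermore, \eqref{eq:ratio} and $|m|^2\le\Im m/\eta$ give $|w|\le4(t-s)^{-1/2}$. Hence $z_s-z\lesssim(t-s)^{1/2}$. By continuity, both conditions defining $[s,t]$ persist for a time $\tau_0=\tau_0(c,r)>0$. In particular $|w|\le4\tau_0^{-1/2}$.

\emph{Step 2: the upper bound.} Suppose that $\Im m\lesssim1$ on $\mathcal D(r,h')$; this is trivial for $h'=1$. Put $h=\max(h'N^{-\eps},\eta_*)$. On $\mathcal D(r,h)$ we have $\Im m\lesssim N^\eps$ by monotonicity, and hence $|m|\le N^{2\eps}$ by integrating $\partial_zm$ down from height one. Step 1 with $c=1$ gives $\Im m\lesssim1$ on $\mathcal D(r/2,h)$. After at most $1/\eps$ repetitions we reach $h=\eta_*$. Halving $r$ once more defines $r_*$, and Step 1 applies on $\mathcal D(r_*,\eta_*)$.

\emph{Step 3: two characteristics.} Let $w,w'$ be the two values of $m$ and let $E$ be the right-hand side of \eqref{eq:holder}. Both values are bounded by Step 1, so we may assume that $E$ is small. Put $\tau=d^{1/2}$ and follow both characteristics back to the time $s=\max(t,t')-\tau$, arriving at points $\omega,\omega'$. By \eqref{eq:transport},
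\[
m(s,\omega)=w+O(E),\qquad\omega=\Re z-\int_s^{s+\tau}v(u,\Re z)\,du+\tau w+O(\tau E),
\]
and the same holds with $\omega',w'$ in place of $\omega,w$. Put $S=\langle\nu^N_s,\varphi_\omega\varphi_{\omega'}\rangle$. Since $m(s,\omega)-m(s,\omega')=(\omega-\omega')S$ and $S\lesssim1/\tau$, we get
\[
(w-w')(1-\tau S)=O(E).
\]
It remains to bound $\Re(1-\tau S)$ from below. We have $\tau\langle\nu_s^N,|\varphi_\omega|^2\rangle=1+O(E)$, and likewise for $\omega'$. Thus
\[
\Re(1-\tau S)=\frac\tau2\,|\omega-\bar\omega'|^2\,\langle\nu^N_s,|\varphi_\omega\varphi_{\omega'}|^2\rangle+O(E).
\]
By Step 2, the set $\{|y-\Re\omega|>L\tau\}$ contributes at most $C/L$ to $\tau\langle\nu_s^N,|\varphi_\omega|^2\rangle$. For a large fixed $L$, its complement therefore contributes at least $1/2$. On the complement $|\varphi_{\omega'}|\gtrsim1/\tau$. Since $|\omega-\bar\omega'|\gtrsim\tau$, we conclude that $\Re(1-\tau S)\gtrsim1$.
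\end{proof}

\subsection{Passing to the microscopic scale}

\begin{proposition}\label{prop:local}
In the setting of Theorem~\ref{thm:main}, $\mu_{t_*}$ has a positive H\"older continuous density near $x_*$. For every $\gamma'\in(0,\gamma)$ there are events $G_N\in\mathcal F_{t_1}$ with $\pr(G_N)\to1$, and $\mathcal F_{t_1}$-measurable variables
\[
(\rho_N,\theta_N,F_N)\longrightarrow\bigl(\rho(x_*)/\Phi'(x_*),\,\theta,\,F\bigr)\qquad\text{in probability},
\]
with the following property for large $N$. Let $N^{\gamma'}\le K\le N^\gamma$. Let $G\subset G_N$ be an event of $\mathcal F_{t_1}$, of positive probability, on which $(\theta_N,F_N)$ is within $1/K$ of a constant $(\theta',F')$. Then, conditionally on $G$, the processes
\[
x_i(t)=N\rho_N\,Y_i\Bigl(t_*-\frac{T-t}{N\rho_N^2}\Bigr)
\]
form a $(K,\theta',F')$-system.
\end{proposition}

\begin{proof}
Choose $\eps$ so that $N^{7\eps}\le K^{\cc/10}$ for all $K\ge N^{\gamma'}$.

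\emph{Step 1: the bulk.} Let $m_\infty$ be the Stieltjes transform of the image of $\mu_{t_*}$ under $\Phi$. By Proposition~\ref{prop:mf}, $m(t_1,z)\to m_\infty(z)$ in probability for each $z$. Since $x_*$ is a bulk point, there is $c>0$ such that $\Im m_\infty(\ii\eta_1)>3c$ for arbitrarily small $\eta_1$. Fix such an $\eta_1$, small in terms of the constant in \eqref{eq:holder}, and consider the connected set
\[
\{t_1\le t\le t_*,\ |\Re z|\le\eta_1,\ \eta_*\le\eta\le\eta_1\}.
\]
Suppose that $\Omega_N$ holds and $\Im m(t_1,\ii\eta_1)\ge3c$. By \eqref{eq:holder}, at any point of this set where $\Im m\ge c$ we have $\Im m\ge2c$. Hence $\Im m\ge2c$ on the whole set, and \eqref{eq:holder} holds throughout it. Letting $N\to\infty$, we see that $m_\infty$ has H\"older continuous boundary values near $0$, with positive imaginary part. This proves the first assertion. It also implies that $p_N:=Y_0(t_1)\to0$ in probability.

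Let $G_N$ be the event that $\Im m(t_1,\ii\eta_1)\ge3c$, $|p_N|\le\eta_1/2$ and $\pr(\Omega_N^c\mid\mathcal F_{t_1})\le1/N$. Put $w_N=m(t_1,p_N+\ii\ell)$ and
\[
\rho_N=\frac{\Im w_N}\pi,\qquad\theta_N=\vartheta(t_1,p_N),\qquad F_N=\frac{\hat v(t_1,p_N)-\Re w_N}{\rho_N}.
\]
By \eqref{eq:holder}, $w_N\to m_\infty(\ii0)$ in probability. Together with \eqref{eq:g}, this gives the stated limits. It remains to verify the bounds of Definition~\ref{def:K} on $G_N\cap\Omega_N$. We then let $\zeta$ be the first time at which one of them fails.

\emph{Step 2: rigidity.} For $t\in[t_1,t_*]$, $|z-p_N|\lesssim\ell$ and $\eta\ge\eta_*$, estimate \eqref{eq:holder} reads
\begin{equation}\label{eq:flat}
m(t,z)-w_N\lesssim N^{-2\gamma}+\delta/\eta .
\end{equation}
Let $I$ be an interval within distance $O(\ell)$ of $p_N$. The upper bound on $\Im m$ shows that $\nu_t^N(I)$ differs from $\pi^{-1}\int_I\Im m(t,y+\ii\eta_*)\,dy$ by $O(\eta_*\log N)$. Move this integral to the other three sides of a square erected on $I+\ii\eta_*$, and apply \eqref{eq:flat}. We obtain
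\begin{equation}\label{eq:count}
N\nu_t^N(I)-N\rho_N|I|\lesssim N^{1-2\gamma}|I|+N^{6\eps}.
\end{equation}
In particular, at time $t_1$ each of the intervals $(p_N,p_N+\ell)$ and $(p_N-\ell,p_N)$ has mass of order $\ell$. This is much larger than the right-hand side of \eqref{eq:steps}. Since the particles keep their order, $Y_0(t)-p_N\lesssim\ell$ on $[t_1,t_*]$. Now \eqref{eq:count} gives $x_j-x_0-j\lesssim N^{6\eps}$ for $|j|\le3K$.

\emph{Step 3: the distant particles.} Let $|i|\le K$. We claim that
\begin{equation}\label{eq:far}
\sum_{|j-i|>K}\frac{\kappa_{ij}}{x_i-x_j}=-(1+a_i)\frac{\Re w_N}{\rho_N}+O(K^{-2/5}).
\end{equation}
The upper bound on $\Im m$ gives $\sum_{|j-i|>K}(x_i-x_j)^{-2}\lesssim1/K$. By Lemma~\ref{lem:cancel}, the part $r_{ij}$ of $\kappa_{ij}$ thus contributes $O(N^\eps K^{-1/2})$. For the part $1+a_i$, replace $(x_j-x_i)^{-1}$ by $\Re(x_j-x_i-\ii K^{1/2})^{-1}$, which costs $O(1/K)$. Next add the terms with $|j-i|\le K$. Their sum vanishes for a perfect lattice, so by Step 2 it is $O(N^{6\eps}K^{-1/2})$. The full sum equals $\rho_N^{-1}\Re m$ at a point where \eqref{eq:flat} applies. This proves \eqref{eq:far}.

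Rescale \eqref{eq:normal} and use \eqref{eq:e}, \eqref{eq:vhat} and \eqref{eq:far}. We obtain \eqref{eq:K} with $F'$ in place of $F$ and with $W=(v(\cdot,p_N)-\Re w_N)/\rho_N$. Both $\epsilon_i$ and $\sigma_i-\theta's_i$ are $O(K^{-2/5})$. The rescaled noises are Brownian motions because $\rho_N$ and $G$ are $\mathcal F_{t_1}$-measurable.
\end{proof}

\section{Relaxation}\label{sec:relax}

The next proposition says that the terminal gaps of a microscopic system are essentially a function of its noise.

\begin{proposition}[Loss of memory]\label{prop:relax}
The constant $\cc$ can be chosen so that the following holds for large $K$, uniformly for $(\theta,F)$ in bounded sets. If two $(K,\theta,F)$-systems are driven by the same Brownian motions, then with probability at least $1-K^{-\cc}$ their terminal configurations differ by at most $K^{-\cc}$ on $|i|\le K^{\cc}$.
\end{proposition}

Fix an even smooth function $\chi$, non-increasing on $[0,\infty)$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Put $\chi_K=\chi(\cdot/K)$. Throughout this section, sums over pairs are restricted to $0<|i-j|\le K$. Subtracting $x_0(0)+\int_0^t W$ from all particles, we may assume that $x_0(0)=0$ and $W=0$.

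\begin{lemma}\label{lem:centre}
After decreasing $\zeta$ on an event of probability $O(T/K)$, we have $x_i-i\lesssim A$ for $|i|\le2K$ before time $\zeta$, and
\begin{equation}\label{eq:flux}
\E\int_0^\zeta\sum_{i<j}\frac{\chi_K(x_i)+\chi_K(x_j)}{x_j-x_i}\,dt\lesssim K^2T .
\end{equation}
\end{lemma}

\begin{proof}
Stop also when $|x_0|$ reaches $C_1A$, where $C_1$ is a large constant. For $p=0,1$ put $H_p=\sum_{|i|\le K}i^p\int_0^{x_i}\chi_K$.

The singular drift of $H_0$ is $\sum_{i<j}\kappa_{ij}\chi_K[x_i,x_j]$. The divided difference is $O(1/K)$ and has gradient $O(K^{-2})$. Replacing each $x_i$ by $i$ therefore costs $O(A)$. With $\kappa\equiv1$ the resulting sum is $\sum_i\chi_K(i)\sum_j(i-j)^{-1}=0$. The remainder is $\frac12\sum_{i,j}(2a_j+\xi_{ij})\chi_K[i,j]$, which is $O(AK^{1/2})$ by (E2) and summation by parts in $j$. The other drift terms are $O(K^{2/3})$, and the martingale has bracket $O(KT)$. By Doob's inequality, $|H_0(t)-H_0(0)|\le2K$ up to the stopping time, outside an event of probability $O(T/K)$. On the other hand,
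\[
H_0(t)-H_0(0)=x_0(t)\,K\int\chi+O(AK),
\]
with a constant independent of $C_1$ for large $K$. If $C_1$ is large, the new stopping time is therefore not reached outside the exceptional event.

The singular drift of $H_1$ equals
\[
\frac12\sum_{i<j}\kappa_{ij}\Bigl(\bigl(\chi_K(x_i)+\chi_K(x_j)\bigr)\frac{j-i}{x_j-x_i}+(i+j)\chi_K[x_i,x_j]\Bigr).
\]
The second part, like the remaining drift, is $O(K^2)$. The increments of $H_1$ are $O(AK^2)$. Taking expectations gives \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
Call the systems $x$ and $y$, and let $\zeta$ be the smaller of the two stopping times from Lemma~\ref{lem:centre}. We work before time $\zeta$.

\emph{Step 1: a weighted variance.} Let $\eta=\eta(t)=K^\cc+\pi(T-t)$ and $z=\ii\eta$, and put
\[
P(y)=\Im\frac1{y-z}=\frac\eta{y^2+\eta^2},\qquad f(y)=\chi_K(4y)P(y).
\]
Write $f_i=f(y_i)$, $P_i=P(y_i)$, $u_i=x_i-y_i$ and $S_p=\sum_if_iu_i^p$. Then $S_0=\pi+o(1)$. Define
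\[
w_i=u_i-\frac{S_1}{S_0},\qquad V=\sum_if_iw_i^2=S_2-\frac{S_1^2}{S_0}.
\]
We have $w_i\lesssim A$ and $\sum_iP_iw_i^2\le V+O(A^2\eta/K)$.

Since $V$ is a concave function of $(S_0,S_1,S_2)$, It\^o's formula bounds its drift from above by the drift obtained when $S_1/S_0$ is treated as a constant. The force $a_iF$ cancels in $u_i$. The drift of $V$ is therefore at most
\begin{equation}\label{eq:driftV}
\sum_{i<j}\kappa_{ij}I_{ij}+\sum_iw_i^2\bigl(\partial_tf+a_iFf'+O(|f''|)\bigr)(y_i)+O(A^2K^{-1/3}).
\end{equation}
The last term accounts for the $\epsilon_i$ and for the mismatch of the two noise coefficients. With $\Delta=x_i-x_j$ and $\widetilde\Delta=y_i-y_j$, the pair term is
\[
I_{ij}=2(f_iw_i-f_jw_j)\Bigl(\frac1\Delta-\frac1{\widetilde\Delta}\Bigr)+\frac{f'(y_i)w_i^2-f'(y_j)w_j^2}{\widetilde\Delta}.
\]
Note that $\Delta\widetilde\Delta>0$ for almost every $t$, and that $\Delta-\widetilde\Delta=w_i-w_j$. Insert the identities
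\[
2(f_iw_i-f_jw_j)=(f_i+f_j)(w_i-w_j)+(f_i-f_j)(w_i+w_j),\qquad
\frac{\Delta-\widetilde\Delta}\Delta=\frac{\Delta-\widetilde\Delta}{\widetilde\Delta}-\frac{(\Delta-\widetilde\Delta)^2}{\Delta\widetilde\Delta}.
\]
This gives
\begin{equation}\label{eq:pair}
I_{ij}=-\bigl(f_i+f_j-f[y_i,y_j](w_i+w_j)\bigr)\frac{(w_i-w_j)^2}{\Delta\widetilde\Delta}+R_f(y_i,y_j)\,w_i^2+R_f(y_j,y_i)\,w_j^2,
\end{equation}
where
\[
R_f(y,y')=\frac{f(y')-f(y)-f'(y)(y'-y)}{(y'-y)^2}
\]
has no singularity on the diagonal.

\emph{Step 2: the dissipation.} Put
\[
\mathcal Q=\sum_{i<j}\kappa_{ij}(f_i+f_j)\frac{(w_i-w_j)^2}{\Delta\widetilde\Delta}.
\]
Since $|P'|\le P/\eta$, and $P\lesssim\eta K^{-2}$ where the cutoff is not equal to one, we have
\[
|f[y_i,y_j]|\le(f_i+f_j)/\eta+C\eta K^{-3}.
\]
Recall that $A\ll\eta$. Also $(w_i-w_j)^2/(\Delta\widetilde\Delta)\lesssim A(|\Delta|^{-1}+|\widetilde\Delta|^{-1})$. Hence the first terms of \eqref{eq:pair} contribute at most $-\mathcal Q/2+\mathcal R$ to \eqref{eq:driftV}, where
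\[
\mathcal R=CA^2\eta K^{-3}\sum_{f_i+f_j>0}\bigl(|\Delta|^{-1}+|\widetilde\Delta|^{-1}\bigr).
\]
By \eqref{eq:flux}, applied to both systems, $\E\int_0^\zeta\mathcal R\,dt\lesssim A^2T^2/K$.

We need two lower bounds on $\mathcal Q$. We have $\Delta\widetilde\Delta\le C\eta/\min(P_i,P_j)$ with an absolute constant, so that $(f_i+f_j)/(\Delta\widetilde\Delta)\ge f_if_j/(C\eta)$. Moreover, $\sum_{i<j}f_if_j(w_i-w_j)^2=S_0V$. For neighbours, $\Delta\widetilde\Delta\lesssim A^2$. Thus there is $c_0\in(0,1]$, depending only on $\lambda$, such that
\begin{equation}\label{eq:poincare}
\mathcal Q\ge\frac{8c_0}\eta V,\qquad\mathcal Q\gtrsim A^{-2}\sum_i(f_i+f_{i+1})(w_{i+1}-w_i)^2 .
\end{equation}
We choose $\cc=c_0/(200\pi)$.

\emph{Step 3: transport of the weight.} The remaining terms of \eqref{eq:driftV} are
\begin{equation}\label{eq:rest}
\sum_iw_i^2\Bigl(\sum_j\kappa_{ij}R_f(y_i,y_j)+\bigl(\partial_tf+a_iFf'+O(|f''|)\bigr)(y_i)\Bigr).
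\end{equation}
For $|i|>K/2$ only $R_f(y_i,y_j)\lesssim f_jK^{-2}$ is present, and these labels contribute $O(A^2/K)$. For $|i|\le K/2$ we replace $f$ by $P$. The $p$-th spatial derivative of $P-f$ is $O(\eta K^{-2-p})$ and its time derivative is $O(K^{-2})$, so this also costs $O(A^2/K)$. Now
\[
R_P(y,y')=\Im\frac1{(y-z)^2(y'-z)},\qquad\partial_tP=-\Im\frac{\ii\pi}{(y-z)^2},\qquad P'=-\Im\frac1{(y-z)^2}.
\]
Apply Lemma~\ref{lem:cancel} to the part $r_{ij}$ of $\kappa_{ij}$, and compare the part $1+a_i$ with $\int_{i-K}^{i+K}(y-z)^{-1}dy$. We find
\[
\sum_j\frac{\kappa_{ij}}{y_j-z}=(1+a_i)\ii\pi+O\Bigl(A\eta^{-1/2}+\frac{|i|+\eta}K\Bigr).
\]
The term $\ii\pi$ cancels $\partial_tP$. Since $|y_i-z|^{-2}=P_i/\eta$ and $P''\lesssim P/\eta^2$, expression \eqref{eq:rest} equals
\[
\sum_{|i|\le K/2}a_i\,\psi(y_i)\,w_i^2+O\bigl(A\eta^{-3/2}V+A^3K^{-1}\log K\bigr),\qquad\psi(y)=\Im\frac{\ii\pi-F}{(y-z)^2}.
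\]

The first sum could a priori be as large as $V/\eta$. We sum it by parts, using that the partial sums of $a$ are $O(A)$, that $\psi\lesssim P/\eta$ and $\psi'\lesssim P/\eta^2$, and that $y_{i+1}-y_i\lesssim A$. Up to an error $O(A^3/K)$, it is at most
\[
\frac{CA^2}{\eta^2}V+\frac{CA}\eta\sum_i\bigl(f_i|w_i|+f_{i+1}|w_{i+1}|\bigr)|w_{i+1}-w_i|
\le\frac{\mathcal Q}4+\frac{CA^4}{\eta^2}V .
\]
The last step uses Young's inequality and the second bound in \eqref{eq:poincare}.

\emph{Step 4: conclusion.} Since $\eta\ge A^{10}$, Steps 1--3 show that, for large $K$, the drift of $V$ is at most
\[
-\frac{c_0}\eta V+\mathcal R+CA^2K^{-1/3}.
\]
The martingale part has bounded integrands, and $V(0)\lesssim A^2$. Multiply $V$ by $\eta^{-c_0/\pi}=\eta^{-200\cc}$, stop at $\zeta$, and take expectations. This gives
\[
\E[V(T);\,\zeta=T]\lesssim A^2(K^\cc/T)^{200\cc}+A^2T^2/K+A^2TK^{-1/3}\lesssim K^{-8\cc}.
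\]
At time $T$ we have $f_i\gtrsim K^{-\cc}$ for $|i|\le K^\cc$, so $w_i^2\lesssim K^\cc V$ for these labels. By Markov's inequality, all of them satisfy $|w_i|\le K^{-\cc}/2$ outside an event of probability $O(K^{-5\cc}+T/K)$. The terminal configurations differ by $w_i-w_0$, and the proof is complete.
\end{proof}

\section{Construction and identification of the limit}\label{sec:limit}

\subsection{Construction}
By the \emph{Gaussian flow} we mean \eqref{eq:main} with $k=1$, $\sigma=\theta$, $b=\hat b=0$ and $X(0)=0$. Its macroscopic limit at time $1$ is the semicircle law, with density $\rho(x)=\sqrt{4-x^2}/(2\pi)$. At $t_*=1$ and $x_*\in(-2,2)$, formula \eqref{eq:param} gives
\begin{equation}\label{eq:Fgauss}
F=\frac{x_*}{2\rho(x_*)}=\frac{\pi x_*}{\sqrt{4-x_*^2}}.
\end{equation}

\begin{proposition}\label{prop:Pi}
There is a weakly continuous family $\Pi_{\theta,F}$ of laws on $\mathcal X$ with the following property for large $K$, uniformly for $(\theta,F)$ in bounded sets. The terminal configuration of any $(K,\theta,F)$-system can be coupled with $\Pi_{\theta,F}$ so that, with probability at least $1-3K^{-\cc}$, they differ by at most $3K^{-\cc}$ on $|i|\le K^\cc$. Moreover, for large $n$,
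\begin{equation}\label{eq:rigid}
\Pi_{\theta,F}\Bigl(\max_{|i|\le n}|x_i-i|>2n^{1/10}\Bigr)\le\frac4n .
\end{equation}
\end{proposition}

\begin{proof}
We first produce systems with exactly prescribed parameters. Take the Gaussian flow with centred labels, $t_*=1$ and $x_*=0$. Then $w_N\to\ii$ and $\rho_N\to1/\pi$. From time $t_1$ on, replace $\hat v=0$ by the $\mathcal F_{t_1}$-measurable constant $F\rho_N+\Re w_N$, truncated at $\pm(|F|+1)$. Section~\ref{sec:local} uses $\hat v$ only through its size, its Lipschitz constant in space, and \eqref{eq:vhat}. So Proposition~\ref{prop:local} still applies, and $(\theta_N,F_N)=(\theta,F)$ with probability tending to one.

Let $Q_N$ be the law of the terminal configuration, conditioned on this event and on $G_N$. It is the terminal law of a $(K,\theta,F)$-system for every $K\in[N^{\gamma/2},N^\gamma]$. The threshold for $N$ is uniform for bounded $(\theta,F)$. Indeed, these parameters enter the estimates of Sections~\ref{sec:local} and~\ref{sec:mf} only through upper bounds.

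Let $N_l=2^{2^l}$ and $K_l=N_l^\gamma$. Both $Q_{N_l}$ and $Q_{N_{l+1}}$ come from $(K_l,\theta,F)$-systems, so Proposition~\ref{prop:relax} couples them within $K_l^{-\cc}$. Glue these couplings together. By the Borel--Cantelli lemma the configurations converge almost surely, coordinate by coordinate. We define $\Pi_{\theta,F}$ as the law of the limit.

If $K_{l-1}\le K\le K_l$, any $(K,\theta,F)$-system can be compared with $Q_{N_l}$ by Proposition~\ref{prop:relax}. This gives the asserted coupling. Taking $K^\cc=n$ gives \eqref{eq:rigid}. Finally, by Proposition~\ref{prop:local}, the system behind $Q_{N_l}$ is also a $(K,\theta',F')$-system whenever $(\theta',F')$ is within $1/K$ of $(\theta,F)$. This proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=N^\gamma$ in Proposition~\ref{prop:local}. Partition $G_N$ according to the cell, of diameter at most $1/K$, which contains $(\theta_N,F_N)$. On each cell, Proposition~\ref{prop:Pi} couples $(N\rho_N(Y_i(t_*)-Y_0(t_*)))_i$ with $\Pi_{\theta',F'}$, where $(\theta',F')$ is a point of the cell. Since $(\theta_N,F_N)\to(\theta,F)$ in probability and the family is continuous, these configurations converge in law to $\Pi_{\theta,F}$. It remains to note that $Y_i-Y_0=(\Phi'(x_*)+o(1))(X_i-X_0)$ and $\rho_N\Phi'(x_*)\to\rho(x_*)$ in probability.
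\end{proof}

\subsection{Equal temperatures}
Let $s\equiv1$ and $\beta=2/\theta^2$. At time $1$ the Gaussian flow has, on the ordered chamber, a density proportional to
\begin{equation}\label{eq:gibbs}
\prod_{i<j}(X_j-X_i)^{\beta\kappa_{ij}}\prod_ie^{-\beta NX_i^2/4}.
\end{equation}
Indeed, $e^{-\tau/2}X(e^\tau-1)$ is the gradient diffusion associated with the uniformly log-concave measure \eqref{eq:gibbs}. It converges in law to this measure as $\tau\to\infty$; see \cite{CJ,ASZ}. By scaling, it also has the law of $(1-e^{-\tau})^{1/2}X(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
(i) The bound $x_j=j+O(|j|^{1/10})$ follows from \eqref{eq:rigid} along dyadic $n$. Fix $l\ne0$. Let $p_n$ be the probability measure on $[x_{l-1},x_{l+1}]$ with density proportional to
\[
e^{\beta a_lFx}\prod_{0<|j-l|\le n}|x-x_j|^{\beta\kappa_{lj}} ,
\]
or the point mass if the interval is a point. It depends continuously on finitely many coordinates. Let $n<n'$, and suppose that
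\begin{equation}\label{eq:window}
x_j-j\lesssim\max(|j|,n)^{1/10}\qquad\text{for }|j-l|\le n'.
\end{equation}
Lemma~\ref{lem:cancel}, applied on dyadic blocks, then gives $\sum_{n<|j-l|\le n'}\kappa_{lj}/(x-x_j)\lesssim n^{-1/3}$ on the interval. The interval has length $O(n^{1/10})$, so $p_n$ and $p_{n'}$ are within $O(n^{-1/5})$ in total variation. In particular, $\Pi$-almost surely $p_n$ converges to the measure $p_\infty$ described by \eqref{eq:dlr}.

Now take the ensemble \eqref{eq:gibbs}, rescaled at the point $x_*$ determined by \eqref{eq:Fgauss}. Let $K=N^\gamma$ and $n'=K^\cc/2$. We use Proposition~\ref{prop:local} with $\gamma'=\gamma\cc/2$. In the conditional density of $x_l$, the particles with $|j-l|>n'$ contribute $\beta(1+a_l)F+o(1)$ to the logarithmic derivative, by \eqref{eq:far} at scale $n'$. The Gaussian factor contributes $-\beta F+o(1)$. Since the length of the interval is tight, the conditional law of $x_l$ is within $o(1)$ of $p_{n'}$, in probability. Replacing $\rho_N$ by its deterministic limit does not affect this.

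By Proposition~\ref{prop:Pi} and \eqref{eq:rigid}, condition \eqref{eq:window} holds in the ensemble with probability at least $1-C/n-o(1)$. Let $h$ be a bounded continuous function of finitely many coordinates, and let $p_nh$ denote its integral in $x_l$ against $p_n$. Letting $N\to\infty$ and using Theorem~\ref{thm:main}, we get $\E_\Pi[h-p_nh]\lesssim n^{-1/5}$. Hence $\E_\Pi h=\E_\Pi p_\infty h$, so $p_\infty$ is the conditional law.

Finally, if one of the two gaps adjacent to $x_l$ is positive, then almost surely both are. There are positive gaps on both sides of $x_0$, so all gaps are positive.

(ii) The function \eqref{eq:dlr} extends meromorphically to the plane, with residue $\beta\kappa_{lj}$ at $x_j$. Thus $\Pi$ determines all products $\beta\kappa_{ij}$ with $i\ne j$. Their average is $\beta$, by (E2). It then determines $a_lF$ as well.

(iii) By (ii), it suffices to identify $\Pi$ when $\kappa\equiv1$. Applying Theorem~\ref{thm:main} with the labels shifted by one, we see that the gap sequence is stationary under $\Pi$. Since $x_n/n\to1$, the ergodic theorem gives $\E_\Pi x_1=1$. Hence $\Pi$ is the Palm measure of the stationary point process $\mathcal P$ defined by
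\[
\mathcal P(h)=\E_\Pi\int_0^{x_1}h\Bigl(\sum_j\delta_{x_j-u}\Bigr)du .
\]
The ensemble \eqref{eq:gibbs} is now the Gaussian $\beta$-ensemble. By \cite[Theorem 1]{VV}, $\sum_j\delta_{N\rho(x)(X_j-x)}$ converges in law to $\Sine_\beta$ for every $x\in(-2,2)$.

Let $h$ be vaguely continuous with values in $[0,1]$. Evaluate it on this point process, integrate against $\rho(x)\,dx$, and split the integral at the particles. By Theorem~\ref{thm:main}, $N$ times the piece between two neighbours at a given bulk quantile converges in law to the integral in the definition of $\mathcal P(h)$. Fatou's lemma gives $\Sine_\beta(h)\ge\mathcal P(h)$. The same inequality for $1-h$ shows that $\mathcal P=\Sine_\beta$.
\end{proof}

\section{Existence and mean-field convergence}\label{sec:mf}

\begin{proof}[Proof of Proposition~\ref{prop:mf}]
\emph{Step 1: the finite system.} Equation \eqref{eq:normal} has Lipschitz coefficients, apart from the drift $-\nabla\Psi$ with the convex potential $\Psi=-N^{-1}\sum_{i<j}\kappa_{ij}\log(y_j-y_i)$. We use the theory of multivalued equations \cite[Section 2]{CL}, with time as an additional coordinate. It gives a unique strong solution, with $\nabla\Psi(Y)$ locally integrable, of the equation with an extra term $dL_{i-1}-dL_i$ in the $i$-th coordinate. Here $L_i$ is non-decreasing and grows only when $Y_i=Y_{i+1}$; it is zero if one of these labels is absent. Taking the scalar product of $\nabla\Psi$ with the vector of labels shows that each $1/(Y_j-Y_i)$, $i<j$, is locally integrable.

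We show that $L=0$, following the local time argument of \cite{CL}. For $i<j$ put $Z=Y_j-Y_i$. Since $\int dt/Z<\infty$, the occupation formula shows that $Z$ has no local time at zero. By Tanaka's formula, its finite variation part does not charge $\{Z=0\}$. This set of times has Lebesgue measure zero, so on it
\[
dL_i+dL_{j-1}=dL_{i-1}+dL_j .
\]
We prove by downward induction on $j-i$ that $dL_i$ and $dL_{j-1}$ do not charge $\{Y_i=Y_j\}$. On this set, $dL_{i-1}$ is carried by $\{Y_{i-1}=Y_j\}$ and $dL_j$ by $\{Y_i=Y_{j+1}\}$. Both vanish by the induction hypothesis, and hence so does the left-hand side. The case $j=i+1$ gives $L_i=0$.

\emph{Step 2: limit points.} It\^o's formula and Gronwall's lemma bound $\E\sup_{t\le t_*}\langle\mu^N_t,x^2\rangle$ uniformly in $N$. For $f\in C_c^2$, the process $\langle\mu^N_t,f\rangle$ has bounded drift and bracket $O(N^{-2})$. Hence $(\mu^N)$ is tight.

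For bounded continuous $h$ we have $N^{-2}\sum(\kappa_{ij}-1)h(X_i,X_j)\to0$. To see this, approximate $h$ on a large square by a function constant on finitely many rectangles. These correspond to rectangles of labels, over which $\kappa-1$ sums to $O(N^{1+\eps})$. The moment bound controls the particles outside the square. The term containing $a_i\hat b$ vanishes in the same way. So every limit point solves \eqref{eq:mf} for $f\in C_c^2$, and by dominated convergence for $f\in C_b^2$.

\emph{Step 3: uniqueness.} Let $\nu,\tilde\nu$ be the images under $\Phi$ of two solutions with the same initial value. By \eqref{eq:g}, $\nu$ solves \eqref{eq:mf} with $k=1$ and with the Lipschitz drift $v=\Phi'b+\int g(\cdot,y')\,\nu_t(dy')$. Let $G,\widetilde G$ be the distribution functions and put $w=G-\widetilde G$. Then $\|v-\tilde v\|_\infty\lesssim\|w\|_1$.

Let $P$ now be the Cauchy density of width $\eta$. Put $\varrho=P*\nu$ and $\mathcal Hh(x)=\mathrm{p.v.}\int h(y)(x-y)^{-1}dy$. Testing the equation with a primitive of $P$ gives
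\[
\partial_t(P*G)=-\varrho\,\mathcal H\varrho-P*(v\nu).
\]
With $U=P*w$ and $\bar\varrho=(\varrho+\tilde\varrho)/2$, it follows that
\[
\partial_tU=-\bar\varrho\,\mathcal HU'-(\mathcal H\bar\varrho)\,U'-vU'-\mathsf r,
\]
where
\[
\mathsf r(x)=\int P'(x-y)\bigl(v(y)-v(x)\bigr)w(y)\,dy-P*(v'w)(x)+P*\bigl((v-\tilde v)\tilde\nu\bigr)(x).
\]
Since $\int|xP'(x)|\,dx=1$, we have $\|\mathsf r\|_1\lesssim\|w\|_1$ uniformly in $\eta$.

Let $\Theta$ be a smooth convex approximation of $|\cdot|$ with $\Theta(0)=0$ and $|\Theta'|\le1$. The formula $\mathcal HU'(x)=\mathrm{p.v.}\int(U(x)-U(y))(x-y)^{-2}dy$ shows that $\Theta'(U)\,\mathcal HU'\ge\mathcal H(\Theta(U))'$. Multiply the equation by $\Theta'(U)$ and integrate in $x$. The first two terms give a non-positive total, because $\mathcal H$ is skew-adjoint. The third gives $\int v'\,\Theta(U)$. Therefore $\|U(t)\|_1\lesssim\int_0^t\|w\|_1\,du$. Letting $\eta\downarrow0$ and applying Gronwall's lemma, we get $w=0$.
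\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Periodic multiplicities and two-component gases}
Let $\kappa$ be positive, periodic in each index, and of mean one. Define $1+a_i$ as the average of the $i$-th row. Then $a$ has mean zero and $\xi$ has zero row and column averages. All sums in (E2) are therefore bounded.

In particular, take $\kappa_{ij}=q_iq_j$ with alternating charges $q_i=1+(-1)^ia$, where $0<a<1$. The empirical measure of the ensemble \eqref{eq:gibbs} converges to the semicircle law. Its local limit at $x_*$ is $\Pi_{\theta,F}$, with $F$ given by \eqref{eq:Fgauss}. By Theorem~\ref{thm:gibbs}(ii), these limits are different for different $x_*\in(-2,2)$.

If instead the external force is proportional to the charge, that is $\hat b=b$, then $k\rho F$ is the macroscopic velocity of the gas. The local statistics then detect whether the gas is moving.

\subsection{Random and finite-range multiplicities}
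Let the $\kappa_{ij}$, $i\le j$, be independent, of mean one, and with values in $[\lambda^{-1},\lambda]$. By Hoeffding's inequality and the Borel--Cantelli lemma, (E2) holds almost surely with $a\equiv0$. Theorem~\ref{thm:main} is then a quenched limit theorem.

Condition (E2) also holds, with $a\equiv0$, for any array satisfying (E1) and equal to one outside a band $|i-j|\le n_0$. If in addition $\kappa_{ij}$ depends only on $|i-j|$ and $s\equiv1$, the argument for Theorem~\ref{thm:gibbs}(iii) shows that the limit is the Palm measure of a stationary point process. Different choices of $\beta$ and of the $n_0$ multiplicities give different processes.

\subsection{Rank-dependent temperatures}
Let $\kappa\equiv1$ and let $s$ be any bounded non-negative sequence. For instance, only every second particle may be subject to noise. When $s$ is not constant, the drift and the noise do not satisfy detailed balance. Theorem~\ref{thm:main} shows that the system nevertheless reaches a local steady state, which depends only on the sequence $(\theta s_i)$.

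\subsection{The homogeneous environment}
Let $\kappa\equiv s\equiv1$, which is the setting of the mean-field theorem of \cite{M}, and let $\sigma(t_*,x_*)>0$. The gaps at a bulk point converge to the Palm measure of $\Sine_\beta$ with
\[
\beta=\frac{2k(x_*,x_*)}{\sigma(t_*,x_*)^2}.
\]
This parameter may vary in space and time and take any positive value, although $\sigma$ does not appear in the macroscopic equation \eqref{eq:mf}.

\end{document}
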